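\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\wpow}{[w]_{A_p}^{\max(\frac12,\frac1{p-1})}}

\begin{document}

\title[Square functions with rough kernels]
{On aperture-weighted estimates for square functions with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{\alpha,\psi}$ be the conical square function on $\R^n$ with aperture $\alpha\ge1$ and kernel $\psi$. Lerner proved that
$$\|S_{\alpha,\psi}\|_{L^p(w)}\lesssim\alpha^n\wpow$$
for bounded kernels of mean zero with power decay and an integral H\"older condition. We show that no smoothness is needed, and we find the exact size conditions. A compactly supported integrable kernel satisfies this estimate if and only if it belongs to $L^2$ and has mean zero. All kernels of mean zero dominated by an integrable radially non-increasing function $\Psi$ satisfy it if and only if $\Psi\in L^2$ and
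$\int_1^\infty(\int_{|x|>R}\Psi)^2\frac{dR}{R}<\infty$.
The upper bounds follow from a pointwise sparse estimate.
\end{abstract}

\keywords{Littlewood-Paley operators, rough kernels, sharp weighted inequalities, sparse domination.}
\subjclass[2020]{42B20, 42B25}

\maketitle

\section{Introduction}
For $\psi\in L^1(\R^n)$ and $t>0$ write $\psi_t(x)=t^{-n}\psi(x/t)$. The square function of aperture $\alpha>0$ is
$$
S_{\alpha,\psi}(f)(x)=\left(\int_0^\infty\int_{|y-x|<\alpha t}|f*\psi_t(y)|^2\frac{dydt}{t^{n+1}}\right)^{1/2},
$$
and $S_\psi=S_{1,\psi}$. We denote by $f_Q$ the average of $f$ over a cube $Q$, so that the $A_p$ characteristic of a weight is
$[w]_{A_p}=\sup_Q w_Q\big((w^{-1/(p-1)})_Q\big)^{p-1}$.

Suppose that $\int\psi=0$ and that, for some $\varepsilon>0$,
\begin{equation}\label{old}
|\psi(x)|\le c(1+|x|)^{-n-\varepsilon},\qquad \|\psi(\cdot+h)-\psi\|_{L^1}\le c|h|^\varepsilon .
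\end{equation}
Extending the case $\alpha=1$ from \cite{L1}, Lerner \cite[Theorem 1.1]{L2} proved that for $1<p<\infty$,
\begin{equation}\label{ler}
\|S_{\alpha,\psi}\|_{L^p(w)}\le c_{p,n,\psi}\,\alpha^n\wpow\qquad(\alpha\ge1,\ w\in A_p).
\end{equation}
Neither exponent can be lowered. In this paper we ask for which kernels (\ref{ler}) is true.

The later extensions of (\ref{ler}) known to us all keep some regularity. Zorin-Kranich \cite{ZK} proved it for intrinsic square functions built from compactly supported Dini continuous functions. Multilinear and non-convolution kernels were studied by Bui and Hormozi \cite{BH} and, under Dini type size and smoothness conditions, by Hormozi, Sawano and Yabuta \cite{HSY}.

For kernels without regularity, Sato \cite{S1} showed that mean zero and the first condition in (\ref{old}) make the vertical square function bounded on $L^p(w)$, $w\in A_p$. That result is qualitative, and the bounds of Hu and Qu \cite{HQ} for rough Marcinkiewicz integrals have a larger power of $[w]_{A_p}$. For singular integrals a loss is unavoidable: by Honz\'ik and Lerner \cite{HL}, roughness raises the sharp power of $[w]_{A_2}$ from $1$ to $3/2$.

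Our main result is that for $S_{\alpha,\psi}$ there is no such loss. Let
$\psi^*(x)=\operatorname{ess\,sup}_{|y|\ge|x|}|\psi(y)|$, and set
$$
D_\alpha(\psi)=\left(\int_\alpha^\infty\Big(\int_{|x|>R}\psi^*(x)\,dx\Big)^2\frac{dR}{R}\right)^{1/2}.
$$

\begin{theorem}\label{main}
Let $\psi\in L^1\cap L^2$ and $\int\psi=0$. Then for all $1<p<\infty$, $\alpha>0$ and $w\in A_p$,
$$
\|S_{\alpha,\psi}\|_{L^p(w)}\le c_{n,p}\big(\alpha^n\|\psi\|_{L^2}+\alpha^{n/2}D_\alpha(\psi)\big)\wpow .
$$
\end{theorem}

Since $D_\alpha(\psi)$ decreases and $S_{\alpha,\psi}(f)$ increases with $\alpha$, this gives (\ref{ler}) as soon as $D_R(\psi)<\infty$ for some $R$. In particular, the second condition in (\ref{old}) can be dropped.

Both terms in Theorem \ref{main} are necessary, for each $p$. To state this, for an arbitrary $\psi\in L^1$ put
$$
C_p(\alpha,\psi)=\sup_{w\in A_p}\frac{\|S_{\alpha,\psi}\|_{L^p(w)}}{\wpow},
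$$
where the operator norm is computed on $L^1\cap L^p(w)$. The constants implicit in $\lesssim$ and $\simeq$ will depend only on $n$ and $p$.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $\alpha\ge1$.

{\rm(i)} For every $\psi\in L^1$,
$$C_p(\alpha,\psi)\gtrsim\alpha^n\|\psi\|_{L^2(B(0,\alpha/2))},$$
and $C_p(\alpha,\psi)=\infty$ if $\int\psi\ne0$.

{\rm(ii)} Let $\Psi\ge0$ be integrable and radially non-increasing, dilated so that $\int_{|x|>1}\Psi\le\int_{|x|<1}\Psi$. Then
$$
\sup\Big\{C_p(\alpha,\psi):|\psi|\le\Psi,\ \int\psi=0\Big\}\simeq\alpha^n\|\Psi\|_{L^2}+\alpha^{n/2}D_1(\Psi).
$$
If the right-hand side is infinite, then $C_p(\alpha,\psi)=\infty$ for one such $\psi$.
\end{theorem}

Together the two theorems give the following characterizations.

\begin{cor}\label{char}
Fix $1<p<\infty$.

{\rm(i)} Let $\psi\in L^1$ and $D_R(\psi)<\infty$ for some $R$; for example, let $\psi$ have compact support. Then (\ref{ler}) holds if and only if $\psi\in L^2$ and $\int\psi=0$. In that case $C_p(\alpha,\psi)\simeq\alpha^n\|\psi\|_{L^2}$ for all large $\alpha$.

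{\rm(ii)} Let $\Psi\ge0$ be integrable and radially non-increasing. Then (\ref{ler}) holds for every $\psi$ with $|\psi|\le\Psi$ and $\int\psi=0$ if and only if $\Psi\in L^2$ and $D_1(\Psi)<\infty$.
\end{cor}

For instance, (\ref{old}) can be replaced by the single condition
$$|\psi(x)|\le c(1+|x|)^{-n}\log^{-a}(e+|x|)$$
precisely when $a>3/2$.

Theorem \ref{main} is deduced from a pointwise estimate. For a sparse family $\Sp$ of dyadic cubes (see Section 2.1) let
$$
\A_\Sp(f)=\Big(\sum_{Q\in\Sp}(|f|_{5Q})^2\chi_Q\Big)^{1/2}.
$$
By $M$ we denote the Hardy-Littlewood maximal operator.

\begin{theorem}\label{sparse}
Let $\psi$ be as in Theorem \ref{main}, and let $D_\alpha(\psi)<\infty$. For every $f$ with $Mf<\infty$ a.e. there is a sparse family $\Sp$ such that
$$
S_{\alpha,\psi}(f)\le c_n\big(\alpha^n\|\psi\|_{L^2}+\alpha^{n/2}D_\alpha(\psi)\big)\A_\Sp(f).
$$
\end{theorem}

Let us describe the proof. Its starting point is the identity
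\begin{equation}\label{scale}
S_{\alpha,\psi}(f)=\alpha^{n/2}S_{\psi_{1/\alpha}}(f),
\end{equation}
obtained by a change of variable in $t$. Here
$\|\psi_{1/\alpha}\|_{L^2}=\alpha^{n/2}\|\psi\|_{L^2}$ and $D_1(\psi_{1/\alpha})=D_\alpha(\psi)$.
So, once the case $\alpha=1$ is known with the right dependence on the kernel, the factor $\alpha^n$ comes from scaling alone.

For $\alpha=1$ we need two estimates. The first is a weak type $(1,1)$ bound, which is the only place where \cite{L2} uses smoothness. We estimate the bad part of the Calder\'on-Zygmund decomposition in $L^2$, as in \cite{F,C,Se}; for rough square functions this approach goes back to \cite{FS,S2}. The average over $t$ allows us to take all the decay from the bad function, so that only the $L^2$ norm of the kernel enters.

The second estimate concerns the tail of $\psi$. We use a stopping time construction of the kind found in \cite{La,ZK}, but the tail couples different stopping cubes. The triangle inequality does not control this interaction under our decay condition. We handle it by Plancherel's theorem in the scale variable.

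Section 2 collects preliminary facts, and Section 3 contains the two estimates just described. The upper bounds are proved in Section 4 and the lower bounds in Section 5. In Section 6 we show that for small apertures a logarithmic loss does occur.

\section{Preliminaries}
\subsection{Sparse operators}
We work with the dyadic grid
$$\DD=\big\{2^j\big([0,1)^n+m+(-1)^j(\tfrac13,\dots,\tfrac13)\big):j\in\Z,\ m\in\Z^n\big\}.$$
The side length of $Q$ is $\ell_Q$, and $Q^{(k)}$ is the ancestor of $Q\in\DD$ of side $2^k\ell_Q$. For $i\ge0$ let $P_i\in\DD$ be the cube of side $2^i$ containing the origin. Every bounded set lies in some $P_i$. We call $\Sp\subset\DD$ \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\Sp$, with $|E_Q|\ge|Q|/4$.

The next lemma is due to Cruz-Uribe, Martell and P\'erez \cite{CMP}. We recall the argument because our cubes are dilated.

\begin{lemma}\label{cmp}
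If $\Sp$ is sparse and $1<p<\infty$, then $\|\A_\Sp\|_{L^p(w)}\lesssim\wpow$.
\end{lemma}

\begin{proof}
By the sharp extrapolation theorem \cite{DGPP}, a bound $c[w]_{A_3}^{1/2}$ on $L^3(w)$ implies the bound $c'[w]_{A_p}^{\frac12\max(1,\frac2{p-1})}$ on $L^p(w)$. So let $p=3$. Put $\sigma=w^{-1/2}$ and $\varphi=|f|/\sigma$, and take $g\ge0$ with $\|g\|_{L^3(w)}=1$. Let $M_\sigma$ and $M_w$ be the centered maximal operators over cubes with respect to $\sigma$ and $w$. They are bounded on $L^3(\sigma)$ and $L^3(w)$, respectively, with dimensional constants.

If $x\in Q$, the cube of side $6\ell_Q$ centered at $x$ contains $5Q$ and lies in $7Q$. Hence
$$
(|f|_{5Q})^2\int_Qgw\lesssim[w]_{A_3}|Q|\inf_Q\big((M_\sigma\varphi)^2M_wg\big).
$$
Sum over $\Sp$ using the sets $E_Q$. Since $\sigma^{2/3}w^{1/3}=1$, H\"older's inequality gives
$$
\int\A_\Sp(f)^2gw\lesssim[w]_{A_3}\|M_\sigma\varphi\|_{L^3(\sigma)}^2\|M_wg\|_{L^3(w)}\lesssim[w]_{A_3}\|f\|_{L^3(w)}^2 .
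$$
The lemma follows by duality.
\end{proof}

\subsection{Splitting of the kernel}
From here to the end of Section 3, $\psi$ has mean zero and $\|\psi\|_{L^2}+D_1(\psi)<\infty$. Write $\psi=\sum_{k\ge0}\psi^k$, where
$$\psi^0=\psi\chi_{\{|x|<1\}},\qquad\psi^k=\psi\chi_{\{2^{k-1}\le|x|<2^k\}}\quad(k\ge1).$$
Put $a_k=2^{kn/2}\|\psi^k\|_{L^2}$ for $k\le2$ and $a_k=2^{kn}\|\psi^k\|_{L^\infty}$ for $k\ge3$. Then for all $k$,
\begin{equation}\label{ak}
\|\psi^k\|_{L^1}\lesssim2^{kn/2}\|\psi^k\|_{L^2}\lesssim a_k.
\end{equation}
Set
$$\tau_j=\sum_{k\ge j}a_k,\qquad N=\Big(\sum_{j\ge0}\tau_j^2\Big)^{1/2}.$$
For $k\ge3$ we have $a_k\lesssim\int_{2^{k-2}<|x|<2^{k-1}}\psi^*$. Hence $\tau_j\lesssim\int_{|x|>R}\psi^*$ for $j\ge3$ and $2^{j-3}<R<2^{j-2}$. Also $\tau_0\lesssim\|\psi\|_{L^2}+\tau_3$. It follows that
\begin{equation}\label{N}
\sum_{k\ge0}a_k\le N\lesssim\|\psi\|_{L^2}+D_1(\psi).
\end{equation}

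\subsection{A discrete square function}
For $Q\in\DD$ let $W_Q=3Q\times(\ell_Q/2,\ell_Q]$ and
$$\|u\|_Q=\Big(\iint_{W_Q}|u(y,t)|^2\frac{dydt}{t^{n+1}}\Big)^{1/2}.$$
Define
$$\Delta_Q(f)=\|f*\psi_t\|_Q,\qquad\G(f)=\Big(\sum_{Q\in\DD}\Delta_Q(f)^2\chi_Q\Big)^{1/2}.$$
Clearly $S_\psi(f)\le\G(f)$. Since the sets $W_Q$ have bounded overlap,
\begin{equation}\label{fub}
\sum_{Q\in\DD}|Q|\,\|u\|_Q^2\lesssim\int_0^\infty\int_{\R^n}|u(y,t)|^2\frac{dydt}{t}.
\end{equation}

\begin{lemma}\label{size}
On $W_Q$ the function $f*\psi^k_t$ depends only on the restriction of $f$ to $5Q^{(k)}$, and
$\|f*\psi^k_t\|_Q\lesssim a_k|f|_{5Q^{(k)}}$.
\end{lemma}

\begin{proof}
If $(y,t)\in W_Q$ and $\psi^k_t(y-z)\ne0$, then $y\in3Q^{(k)}$ and $|y-z|<2^k\ell_Q$. Thus $z\in5Q^{(k)}$. By Minkowski's inequality, it remains to check that
$$\|\psi^k_t(\cdot-z)\|_Q\lesssim a_k/|Q^{(k)}|$$
for all $z$. For $k\ge3$ this follows from $|\psi_t^k|\le a_k(2^kt)^{-n}$. For $k\le2$ it follows from $\|\psi^k_t\|_{L^2}=t^{-n/2}\|\psi^k\|_{L^2}$.
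\end{proof}

Applied to $|f|$ and $|\psi|$, the lemma also shows that $f*\psi_t(y)$ converges absolutely for a.e. $(y,t)$ if $Mf<\infty$ a.e. This covers all $f\in L^p(w)$, $w\in A_p$.

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. As in \cite{S1}, the $L^2$ bound comes from the decay of $\widehat\psi$ on average along rays.

\begin{lemma}\label{ltwo}
We have $\|\G(f)\|_{L^2}\lesssim N\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
By (\ref{fub}) and Plancherel's theorem, it suffices to show that
$\int_0^\infty|\widehat\psi(t\xi)|^2\frac{dt}t\lesssim N^2$ for $|\xi|=1$.
The function $t\mapsto\widehat{\psi^k}(t\xi)$ is the one-dimensional Fourier transform of $s\mapsto\int_{x\cdot\xi=s}\psi^k$. Therefore, by the Cauchy-Schwarz inequality and (\ref{ak}),
$$\int_\R|\widehat{\psi^k}(t\xi)|^2dt\lesssim2^{k(n-1)}\|\psi^k\|_{L^2}^2\lesssim2^{-k}a_k^2 .$$
Also $|\widehat{\psi^k}(t\xi)-\widehat{\psi^k}(0)|\lesssim2^kta_k$. For $j\in\Z$ write
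$$
\widehat\psi(t\xi)=\sum_{k>j}\widehat{\psi^k}(t\xi)+\sum_{k\le j}\big(\widehat{\psi^k}(t\xi)-\widehat{\psi^k}(0)\big)+\sum_{k\le j}\widehat{\psi^k}(0).
$$
The last sum is empty for $j<0$. For $j\ge0$ it is $O(\tau_{j+1})$, because $\int\psi=0$. Hence
$$
\Big(\int_{2^{-j}}^{2^{1-j}}|\widehat\psi(t\xi)|^2\frac{dt}t\Big)^{1/2}\lesssim\sum_{k\ge0}2^{-|j-k|/2}a_k+\tau_{j+1}\chi_{\{j\ge0\}}.
$$
By Young's inequality, the right-hand side has $\ell^2(\Z)$ norm $O(N)$.
\end{proof}

\section{Two key estimates}
\subsection{The weak type $(1,1)$}
In the following lemma neither smoothness nor cancellation is required of $\phi$.

\begin{lemma}\label{key}
Let $\phi\in L^2$ be supported in $B(0,1)$, and let $j\in\Z$ and $s\ge1$ be integers. Suppose that $h=\sum_Lh_L\in L^1$, where $L$ runs over the cubes in $\DD$ of side $2^{j-s}$, $h_L$ is supported in $L$, $\int h_L=0$ and $\|h_L\|_{L^1}\le\lambda|L|$. Then
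$$
\int_{2^{j-1}}^{2^j}\|h*\phi_t\|_{L^2}^2\frac{dt}t\lesssim2^{-2s/3}\lambda\|\phi\|_{L^2}^2\|h\|_{L^1}.
$$
\end{lemma}

\begin{proof}
Rescaling the functions and the grid, we may take $j=0$. As $R$ runs over the dyadic cubes of side $1$, the functions $(h\chi_R)*\phi_t$, $t\le1$, are supported in the cubes $3R$, which have bounded overlap. So we may assume that $h$ is supported in one such $R$. Then $\|h\|_{L^1}\le\lambda$.

By Plancherel's theorem and a change of variables, the left-hand side equals
$$\int_{\R^n}|\widehat\phi(\xi)|^2\int_1^2|\widehat h(r\xi)|^2r^{n-1}dr\,d\xi .$$
It is therefore enough to prove that for every $\xi$,
\begin{equation}\label{ray}
\int_1^2|\widehat h(r\xi)|^2dr\lesssim2^{-2s/3}\lambda\|h\|_{L^1}.
\end{equation}

If $|\xi|\le2^{2s/3}$, the cancellation of each $h_L$ gives
$$|\widehat h(r\xi)|\lesssim2^{-s}|\xi|\,\|h\|_{L^1}\le2^{-s/3}\|h\|_{L^1},$$
and (\ref{ray}) follows.

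Let $|\xi|>2^{2s/3}$. Fix an integrable $\eta\ge\chi_{[1,2]}$ on $\R$ with $\widehat\eta$ supported in $[-1,1]$. Then
\begin{align*}
\int_1^2|\widehat h(r\xi)|^2dr&\le\iint h(x)\overline{h(x')}\,\widehat\eta\big((x-x')\cdot\xi\big)\,dxdx'\\
&\lesssim\|h\|_{L^1}\sup_{x'}\int_{|(x-x')\cdot\xi|\le1}|h(x)|\,dx .
\end{align*}
The cubes $L\subset R$ meeting the last domain of integration lie in a slab of width $2|\xi|^{-1}+2\sqrt n\,2^{-s}$. Their total measure is thus $O(2^{-2s/3})$, and the last integral is $O(2^{-2s/3}\lambda)$. This proves (\ref{ray}).
\end{proof}

\begin{lemma}\label{weak}
We have $\|\G(f)\|_{L^{1,\infty}}\lesssim N\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
Assume that $N=1$. Let $f=g+b$, $b=\sum_Lb_L$, be the Calder\'on-Zygmund decomposition at height $\lambda$ with respect to $\DD$. Thus the cubes $L$ are disjoint, $b_L$ is supported in $L$ and has mean zero, and
$$\|b_L\|_{L^1}\lesssim\lambda|L|,\qquad\sum_L|L|\le\|f\|_{L^1}/\lambda,\qquad\|g\|_{L^2}^2\lesssim\lambda\|f\|_{L^1}.$$
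Put $\Omega=\bigcup_L7L$. In view of Lemma \ref{ltwo} and Chebyshev's inequality, it suffices to show that
\begin{equation}\label{bad}
\|\G(b)\|_{L^2(\R^n\setminus\Omega)}\lesssim(\lambda\|f\|_{L^1})^{1/2}.
\end{equation}

Let $b^i=\sum_{\ell_L=2^i}b_L$. For $k\ge0$ and $s\ge1$ define
$$u_{k,s}(y,t)=b^{j+k-s}*\psi^k_t(y)\qquad(2^{j-1}<t\le2^j,\ j\in\Z).$$
Take $Q\in\DD$ not contained in $\Omega$. No cube $L$ with $\ell_L\ge2^k\ell_Q$ meets $5Q^{(k)}$, since otherwise $Q^{(k)}\subset7L$. By Lemma \ref{size}, $b*\psi_t=\sum_{k,s}u_{k,s}$ a.e. on $W_Q$. Minkowski's inequality and (\ref{fub}) now give
$$
\|\G(b)\|_{L^2(\R^n\setminus\Omega)}\lesssim\sum_{k\ge0}\sum_{s\ge1}\Big(\iint|u_{k,s}(y,t)|^2\frac{dydt}t\Big)^{1/2}.
$$

We have $\psi^k_t=\phi_{2^kt}$, where $\phi(x)=2^{kn}\psi^k(2^kx)$ is supported in $B(0,1)$ and $\|\phi\|_{L^2}\lesssim a_k$ by (\ref{ak}). Lemma \ref{key}, with $j+k$ in place of $j$, yields
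$$
\iint|u_{k,s}|^2\frac{dydt}t\lesssim2^{-2s/3}a_k^2\lambda\sum_{j\in\Z}\|b^{j+k-s}\|_{L^1}\lesssim2^{-2s/3}a_k^2\lambda\|f\|_{L^1}.
$$
Since $\sum_ka_k\le1$, we obtain (\ref{bad}).
\end{proof}

\subsection{The interaction of stopping scales}
The next inequality is the reason why square summability of $\{\tau_j\}$ is enough.

\begin{lemma}\label{seq}
Let $I\subset\Z$ be unbounded from above, and put $e(j)=\min\{e\in I:e\ge j\}$. Then for any numbers $\beta_e\ge0$, $e\in I$,
$$
\sum_{j\in\Z}\Big(\sum_{k>e(j)-j}a_k\beta_{e(j+k)}\Big)^2\lesssim N^2\sum_{e\in I}\beta_e^2 .
$$
\end{lemma}

\begin{proof}
If $I$ has a least element, the corresponding $\beta_e$ does not occur on the left, and we set it equal to zero. By monotone convergence and homogeneity we may assume that only finitely many $\beta_e$ are non-zero and that $\sum\beta_e^2=1$. The sequence $v_j=\beta_{e(j)}$ then has finite support.

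Since $v_{j+k}=v_j$ for $0\le k\le e(j)-j$,
$$
\sum_{k>e(j)-j}a_kv_{j+k}=d_j+\tau_{e(j)-j+1}v_j,\quad\text{where }d_j=\sum_{k\ge1}a_k(v_{j+k}-v_j).
$$
Grouping the indices $j$ by the value of $e(j)$, we get $\sum_j\tau_{e(j)-j+1}^2v_j^2\le N^2$. It remains to estimate $\sum d_j^2$.

Let $l\ge1$. The difference $v_{j+l}-v_j$ vanishes unless $e(j)\ne e(j+l)$. Among such $j$, a given $e\in I$ occurs at most $l$ times as $e(j)$ and at most $l$ times as $e(j+l)$. Hence
\begin{equation}\label{half}
\sum_j(v_{j+l}-v_j)^2\le2l .
\end{equation}

Put $\widehat v(\theta)=\sum_jv_je^{-2\pi ij\theta}$. The sets $\Theta_l=\{\frac1{4l}<|\theta|\le\frac1{2l}\}$, $l=1,2,4,\dots$, cover $\{0<|\theta|\le\frac12\}$. On $\Theta_l$ we have $|e^{2\pi il\theta}-1|^2\ge2$. So (\ref{half}) and Plancherel's theorem give $\int_{\Theta_l}|\widehat v|^2\le l$. Moreover, for $\theta\in\Theta_l$,
$$
\Big|\sum_{k\ge1}a_k(e^{2\pi ik\theta}-1)\Big|\le\pi\sum_{k\ge1}a_k\min(1,k/l)=\pi m_l,
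$$
where $m_l=(\tau_1+\dots+\tau_l)/l$. The sequence $\{m_l\}$ is non-increasing. Using Plancherel's theorem again and then Hardy's inequality, we obtain
$$
\sum_jd_j^2\le\pi^2\sum_{l=1,2,4,\dots}l\,m_l^2\le2\pi^2\sum_{l\ge1}m_l^2\le8\pi^2N^2 .
$$
This proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sparse}}
Theorem \ref{main} follows from Theorem \ref{sparse} and Lemma \ref{cmp}. By (\ref{scale}), it is enough to prove Theorem \ref{sparse} for $\alpha=1$. By (\ref{N}), it then suffices to find a sparse family $\Sp$ such that
\begin{equation}\label{goal}
\G(f)\lesssim N\A_\Sp(f).
\end{equation}

\subsection{Construction of the family}
Let $F\in\DD$. Call a dyadic cube $Q\subset F$ \emph{bad for $F$} if
$$
|f|_{5Q}>K|f|_{5F}\quad\text{or}\quad\sum_{P\in\DD:\,Q\subset P\subset F}\Delta_P(f\chi_{5F})^2>(KN|f|_{5F})^2 .
$$
On such a cube either $M(f\chi_{5F})>K|f|_{5F}$ or $\G(f\chi_{5F})>KN|f|_{5F}$. By the weak type $(1,1)$ of $M$ and Lemma \ref{weak}, we can fix $K=K_n$ so that the union of the bad cubes has measure at most $|F|/4$. In particular, $F$ is not bad for itself.

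The \emph{children} of $F$ are the maximal cubes in the collection formed by the cubes bad for $F$ and those cubes $P_i$ which are strictly contained in $F$. The children are disjoint, and their total measure is at most $(\frac14+2^{-n})|F|\le\frac34|F|$.

Let $\Sp$ consist of all $P_i$, $i\ge0$, their children, the children of these, and so on. Since $P_i$ is a child of $P_{i+1}$, any two cubes of $\Sp$ belong to the tree generated by a single $P_i$. Hence the sets obtained by removing from each $F\in\Sp$ its children are pairwise disjoint, and $\Sp$ is sparse.

Every $Q\in\DD$ lies in a smallest cube $F\in\Sp$. The cube $Q$ is not bad for this $F$, for otherwise it would lie in a child of $F$.

\subsection{Proof of (\ref{goal})}
Fix $x\in\R^n$, and let $Q_j\in\DD$ be the cube of side $2^j$ containing $x$. Put $I=\{e:Q_e\in\Sp\}$ and $\beta_e=|f|_{5Q_e}$, so that
$$\A_\Sp(f)(x)^2=\sum_{e\in I}\beta_e^2.$$
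With $e(j)$ as in Lemma \ref{seq}, $Q_{e(j)}$ is the smallest cube of $\Sp$ containing $Q_j$. Since $Q_j$ is not bad for it, we have
\begin{equation}\label{st1}
|f|_{5Q_j}\le K\beta_{e(j)}\qquad(j\in\Z)
\end{equation}
and
\begin{equation}\label{st2}
\sum_{j:\,e(j)=e}\Delta_{Q_j}(f\chi_{5Q_e})^2\le(KN\beta_e)^2\qquad(e\in I).
\end{equation}

If $k\le e(j)-j$, then $5Q_j^{(k)}\subset5Q_{e(j)}$. For these $k$, by Lemma \ref{size}, the part of $f$ outside $5Q_{e(j)}$ does not contribute to $f*\psi^k_t$ on $W_{Q_j}$. For the remaining $k$ we use the estimate of that lemma together with (\ref{st1}). This gives
$$
\Delta_{Q_j}(f)\le\Delta_{Q_j}(f\chi_{5Q_{e(j)}})+c_n\sum_{k>e(j)-j}a_k\beta_{e(j+k)} .
$$
Square and sum over $j\in\Z$. By (\ref{st2}) and Lemma \ref{seq},
$$\G(f)(x)^2\lesssim N^2\sum_{e\in I}\beta_e^2,$$
which is (\ref{goal}). \qed

\section{Proof of Theorem \ref{sharp}}
\subsection{Necessity of the $L^2$ condition}
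By (\ref{scale}), the inequality in part (i) reduces to
\begin{equation}\label{low}
C_p(1,\psi)\gtrsim\|\psi\|_{L^2(B(0,1/2))}\qquad(\psi\in L^1).
\end{equation}
Let $W=\{(y,t):4<t<8,\ |y|<t/2\}$, with the measure $dydt/t^{n+1}$. The norm of $\psi_t(y)$ in $L^2(W)$ equals $c_n\|\psi\|_{L^2(B(0,1/2))}$, which may be infinite. Let $\Lambda>0$ be any smaller number. We have to show that $C_p(1,\psi)\gtrsim\Lambda$.

Taking a normalized truncation of $\overline{\psi_t(y)}$, we find a bounded function $h$ with $\|h\|_{L^2(W)}=1$ such that
$$H(z)=\iint_W\psi_t(y-z)h(y,t)\frac{dydt}{t^{n+1}}$$
satisfies $H(0)>\Lambda$. The function $H$ is bounded, continuous and integrable.

If $|x|\le2$, then $|y-x|<t$ on $W$. Hence $S_\psi(f)(x)\ge|\int fH|$ for $f\in L^1$. After a translation and a dilation this becomes
\begin{equation}\label{test}
S_\psi(f)(x)\ge\rho^{-n}\Big|\int f(z)H\Big(\frac{z-z_0}\rho\Big)dz\Big|\qquad(|x-z_0|\le2\rho).
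\end{equation}

\emph{The case $p\le3$.} We use Buckley's example \cite{B}. For small $\delta>0$ let
$$w=|x|^{(n-\delta)(p-1)},\qquad f=|x|^{\delta-n}\chi_{B(0,1)}.$$
Then $[w]_{A_p}^{1/(p-1)}\lesssim1/\delta$ and $f\in L^1\cap L^p(w)$. For $0<|x|<1$, (\ref{test}) with $z_0=0$ and $\rho=|x|$ gives
$$
S_\psi(f)(x)\ge f(x)\Big(\Big|\int_{|z|<1}|z|^{\delta-n}H(z)\,dz\Big|-\|H\|_{L^1}\Big).
$$
As $\delta\to0$, the integral multiplied by $\delta$ tends to $|S^{n-1}|H(0)$. So $S_\psi(f)\gtrsim\Lambda\delta^{-1}f$ for small $\delta$, and $C_p(1,\psi)\gtrsim\Lambda$.

\emph{The case $p>3$.} Fix $0<r<1/4$ with $\operatorname{Re}H>\Lambda$ on $B(0,r)$. Let $J\ge r^{-n(p-1)}$ be an integer, and let $\delta=1/J$. The balls $B_i=B(2^{-i}e_1,r2^{-i})$, $1\le i\le J$, are disjoint and do not meet $E=B(0,2^{-J-1})$. Define
$$
w(x)=\begin{cases}r^{n(p-1)}|x|^{\delta-n},&x\in\bigcup_iB_i,\\ |x|^{\delta-n},&\text{otherwise},\end{cases}
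$$
and $\sigma=w^{-1/(p-1)}$. Since $r^{-n}|B_i|\simeq2^{-in}$, for every $R>0$ we have
$$
w(B(0,R))\lesssim JR^\delta,\qquad\sigma(B(0,R))\lesssim R^{n+\frac{n-\delta}{p-1}},
$$
with constants independent of $r$. Thus $w_Q(\sigma_Q)^{p-1}\lesssim J$ if $\operatorname{dist}(0,Q)\le\ell_Q$. On any other cube, $\sup_Qw/\inf_Qw\lesssim r^{-n(p-1)}\le J$. Therefore $[w]_{A_p}\lesssim J$. Also $w(E)\simeq J$.

Let $f_i=r^{-n}\chi_{B_i}$. Then $\|f_i\|_{L^p(w)}\lesssim1$. By (\ref{test}) with $z_0=2^{-i}e_1$ and $\rho=2^{-i}$, we have $S_\psi(f_i)\gtrsim\Lambda$ on $E$. The average of $S_\psi(\sum\pm f_i)^2$ over all choices of signs equals $\sum S_\psi(f_i)^2$. Hence for one of the functions $f=\sum\pm f_i$,
$$\int_ES_\psi(f)^2w\gtrsim J\Lambda^2w(E).$$
By H\"older's inequality, $\|S_\psi(f)\|_{L^p(w)}\gtrsim\Lambda J^{1/2+1/p}$, while $\|f\|_{L^p(w)}\lesssim J^{1/p}$. Thus $\|S_\psi\|_{L^p(w)}\gtrsim\Lambda[w]_{A_p}^{1/2}$, and (\ref{low}) is proved.

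\subsection{Necessity of the cancellation and of the decay}
Take $w=1$ and $f=e^{2\pi ix\cdot\xi}\chi_{B(0,R)}$. As $R\to\infty$, $|f*\psi_t(y)|$ tends to $|\widehat\psi(t\xi)|$ uniformly for $|y|<3R/4$ and $t$ in a compact subset of $(0,\infty)$. Estimating $S_{\alpha,\psi}(f)$ from below on $B(0,R/2)$, we get
\begin{equation}\label{symb}
C_p(\alpha,\psi)\gtrsim\alpha^{n/2}\sup_\xi\Big(\int_0^\infty|\widehat\psi(t\xi)|^2\frac{dt}t\Big)^{1/2}.
\end{equation}
The right-hand side is infinite if $\widehat\psi(0)\ne0$. This completes part (i).

We turn to part (ii). The upper bound follows from Theorem \ref{main}, since $\psi^*\le\Psi$. For the lower bound we use two kernels of mean zero dominated by $\Psi$:
$$
\psi'=\Psi\operatorname{sgn}x_1,\qquad\psi''=\Psi\chi_{\{|x|\ge1\}}-\kappa\Psi\chi_{\{|x|<1\}},
$$
where $\kappa\in[0,1]$ is chosen so that $\int\psi''=0$.

By the monotonicity and the normalization of $\Psi$,
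$$
\int_{|x|>1}\Psi^2\le\Psi(e_1)\int_{|x|<1}\Psi\le\int_{|x|<1}\Psi^2\le2^n\int_{|x|<1/2}\Psi^2 .
$$
Hence part (i) gives
\begin{equation}\label{first}
C_p(\alpha,\psi')\gtrsim\alpha^n\|\Psi\|_{L^2}.
\end{equation}

Next, let $\gamma(x)=e^{-\pi|x|^2}$ and
$$
T(R)=\int\psi''(x)\big(1-\gamma(x/R)\big)dx=-\int\widehat{\psi''}(\xi/R)\gamma(\xi)\,d\xi .
$$
The second expression, Minkowski's inequality and (\ref{symb}) show that
$$\alpha^{n/2}\|T\|_{L^2(dR/R)}\lesssim C_p(\alpha,\psi'').$$
The first expression shows that for $R\ge1$,
$$T(R)\ge\frac12\int_{|x|>R}\Psi-\frac\pi{R^2}\int_{|x|<1}\Psi .$$
Consequently
$$\alpha^{n/2}D_1(\Psi)\lesssim C_p(\alpha,\psi'')+\alpha^{n/2}\|\Psi\|_{L^2}.$$
Together with (\ref{first}), this gives
$$\alpha^n\|\Psi\|_{L^2}+\alpha^{n/2}D_1(\Psi)\lesssim C_p(\alpha,\psi')+C_p(\alpha,\psi''),$$
which proves both assertions of part (ii). \qed

\subsection{Proof of Corollary \ref{char}}
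In both parts sufficiency follows from Theorem \ref{main}. In part (i), necessity and the asymptotics follow by letting $\alpha\to\infty$ in Theorems \ref{main} and \ref{sharp}(i).

In part (ii), choose $R\ge1$ so that $\Psi_{1/R}$ is normalized as in Theorem \ref{sharp}(ii). By (\ref{scale}), $C_p(1,\psi_{1/R})=R^{-n/2}C_p(R,\psi)<\infty$ for all $\psi$ of mean zero with $|\psi|\le\Psi$. Hence $\Psi\in L^2$ and $D_R(\Psi)<\infty$. Since $\Psi\in L^1$, also $D_1(\Psi)<\infty$. \qed

\section{Concluding remarks}
\subsection{Other weighted estimates}
The cubes $5Q$ in $\A_\Sp$ can be replaced by cubes from finitely many dyadic grids, see \cite{LN}. So the known bounds for sparse square operators apply to the kernels satisfying the conditions of Corollary \ref{char}(i). For example, \cite{LS,HyL} give
$$
\|S_{\alpha,\psi}\|_{L^p(w)\to L^{p,\infty}(w)}\le c_{p,n,\psi}\alpha^n[w]_{A_p}^{\max(\frac12,\frac1p)}\qquad(\alpha\ge1,\ p\ne2),
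$$
and \cite{DLR} gives the same for $p=2$ with the extra factor $\log^{1/2}(e[w]_{A_2})$. The estimate for $g^*_{\mu,\psi}$, $\mu>2$, in \cite[Corollary 1.2]{L2} uses only (\ref{ler}), so it also extends to these kernels.

\subsection{Small apertures}
If $|\psi|\le\chi_{B(0,1)}$ and $\alpha<1/2$, the constant in Theorems \ref{main} and \ref{sparse} is $O(\alpha^{n/2}\log^{1/2}(1/\alpha))$. It is natural to ask whether the logarithm can be removed. For $n\ge2$ it cannot. The following example is in the spirit of Honz\'ik's lower bound for rough singular integrals, see \cite{HL}.

\begin{prop}\label{small}
Let $n\ge2$. For every sufficiently small $\alpha$ there is a kernel $\psi$ of mean zero with $|\psi|\le\chi_{B(0,1)}$ such that
$$C_3(\alpha,\psi)\gtrsim\alpha^{n/2}\log^{1/6}(1/\alpha).$$
Moreover, for some $f\in L^1$, any bound $S_{\alpha,\psi}(f)\le C\A_\Sp(f)$ with a sparse family $\Sp$ requires $C\gtrsim\alpha^{n/2}\log^{1/2}(1/\alpha)$.
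\end{prop}

\begin{proof}
Let $J=\lfloor\frac14\log_2(1/\alpha)\rfloor$, $\delta=1/J$ and $r=2^{-3J}$. Thus $r^\delta=1/8$ and $\alpha2^J\le r$. Put $X=\Z^n$ and $Z=\Z^n+e_1/2$, and let $d_X,d_Z$ be the distances to these sets.

Let $U$ be the part of $B(0,1)$ covered by the cones with vertex $0$ over the balls $B(\zeta,3r)$, $\zeta\in Z\cap B(0,2^{J+1})$. Since $n\ge2$, we have $|U|\lesssim2^{Jn}r^{n-1}\le2^{-J}$. So for large $J$ the kernel
$$\psi=\chi_U-\frac{|U|}{|B(0,1)|}\chi_{B(0,1)}$$
is at least $1/2$ on $U$. Define
$$
f(z)=\delta\sum_{\zeta\in Z\cap B(0,2^{J+2})}|z-\zeta|^{\delta-n}\chi_{B(\zeta,r)}(z),\qquad E=\{x\in B(0,2^J):d_X(x)<r\}.
$$
Each term of $f$, including the factor $\delta$, has integral comparable to $1$.

Let $x\in E$, $2\sqrt n<t<2^J$ and $|y-x|<\alpha t$. If $f(z)\ne0$ and $|y-z|<t$, then $y-z$ is within $3r$ of a point of $Z\cap B(0,2^{J+1})$. Hence $(y-z)/t\in U$, and
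$$f*\psi_t(y)\ge\frac1{2t^n}\int_{B(y,t)}f\gtrsim1.$$
It follows that
\begin{equation}\label{onE}
S_{\alpha,\psi}(f)^2\gtrsim\alpha^nJ\quad\text{on }E.
\end{equation}

Take $w=d_Z^{2(n-\delta)}(1+\delta d_X^{\delta-n})$. If $\operatorname{diam}Q\ge1/10$, then $w_Q\lesssim1$ and $(w^{-1/2})_Q\lesssim J$ by periodicity. On a smaller cube one of $d_X,d_Z$ is comparable to $1$. There $w$ is comparable to a constant, or to a translate of $|x|^{2(n-\delta)}$, or to a translate of $1+\delta|x|^{\delta-n}$. The $A_3$ characteristics of the last two weights are $O(J^2)$ and $O(J)$. Thus $[w]_{A_3}\lesssim J^2$.

Furthermore, $w(E)\gtrsim2^{Jn}$ and $\|f\|_{L^3(w)}^3\lesssim2^{Jn}J^{-2}$. By (\ref{onE}),
$$\|S_{\alpha,\psi}\|_{L^3(w)}\gtrsim\alpha^{n/2}J^{1/2+2/3}\gtrsim\alpha^{n/2}J^{1/6}[w]_{A_3}^{1/2},$$
which is the first assertion.

For the second, let $Q\in\Sp$ meet $E$. If $\ell_Q$ is smaller than a dimensional constant, then $|f|_{5Q}=0$. Otherwise
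$$|f|_{5Q}\lesssim\min(1,2^{Jn}/|Q|),\qquad|Q\cap E|\lesssim2^{-Jn}|Q||E|.$$
By sparseness, the cubes with $\ell_Q\le2^J$ that meet $E$ have total measure $O(2^{Jn})$. The larger cubes contribute $O(1)$ to $\A_\Sp(f)^2$ at each point. Hence $\int_E\A_\Sp(f)^2\lesssim|E|$, and it remains to compare this with (\ref{onE}).
\end{proof}

Thus the power $1/2$ of the logarithm is sharp in Theorem \ref{sparse}. For $C_3(\alpha,\psi)$ we have shown only that the best power lies between $1/6$ and $1/2$.

\subsection{Kernels with slower decay}
Corollary \ref{char}(ii) settles which radially non-increasing majorants are admissible. We do not describe all individual kernels satisfying (\ref{ler}), and for those with $D_R(\psi)=\infty$ for all $R$ the answer must involve cancellation in the tail. One might guess that for bounded $\psi$ with $\psi^*\in L^1$, boundedness of $S_\psi$ on $L^2$ is enough. This is false for $n\ge2$.

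Indeed, such kernels form a Banach space with the norm
$$\|\psi\|_{L^\infty}+\|\psi^*\|_{L^1}+\|S_\psi\|_{L^2}.$$
By Fatou's lemma, $C_3(1,\cdot)$ is lower semicontinuous on this space. If it were finite everywhere, it would be a bounded seminorm, by the uniform boundedness principle. Now let $\psi$ be the kernel from Proposition \ref{small}. The norms of $\psi_{1/\alpha}$ stay bounded as $\alpha\to0$, by Lemma \ref{ltwo} and the invariance of $\|S_\psi\|_{L^2}$ under dilations of $\psi$. However,
$$C_3(1,\psi_{1/\alpha})=\alpha^{-n/2}C_3(\alpha,\psi)\to\infty .$$

\end{document}
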